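# Exact dependence of the synchronization threshold on the rate of delay modulation

Claude

*Autonomous unpublished manuscript*

**Abstract**

This letter treats two unidirectionally coupled scalar systems with modulated delay, whose error obeys $\dot\Delta=-k\Delta+s(t)\Delta(t-\tau(t))$. The Krasovskii–Lyapunov condition $k>|s|/\sqrt{1-\dot\tau}$ is replaced by a delay threshold obtained from a monotone iteration of plane regions. For a constant negative slope $s$, the new condition is necessary and sufficient under the constraints $0\le\tau\le h$, $\dot\tau\le\mu$, for every $0\le\mu<1$. For a variable slope, which may change sign, it is sufficient, and at every finite rate it strictly improves the sharp rate-independent criterion. Explicit forms are derived for zero coupling and for long delay.

## 1. Introduction

Since the work of Pecora and Carroll [1], synchronized chaotic systems have been studied as a means of communication. Delay equations are attractive here, because a single variable can carry many positive Lyapunov exponents [2]. Pyragas [3] gave a Krasovskii–Lyapunov condition for their synchronization. Ghosh, Banerjee and Roy Chowdhury [4] allowed the delay to vary. For the error equation
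$$\dot\Delta=-k\Delta+s(t)\Delta_\tau,\qquad \Delta_\tau=\Delta(t-\tau(t)),\tag{1.1}$$
they obtained the condition $k>|s|/\sqrt{1-\dot\tau}$.

Stronger conditions that ignore $\dot\tau$ are known. By Halanay's inequality [5], $k>\sup|s|$ suffices for every bounded delay. For $-A\le s<0$ and $0\le\tau\le h$, the sharp condition is Myshkis's $Ah<3/2$ when $k=0$ [6]. When $k>0$ it is
$$\frac kA\,e^{-kh}>\ln\frac{A^2+Ak}{A^2+k^2}\tag{1.2}$$
[7, 8]; see also [9] and the recent review [10]. Bounds on $\dot\tau$ are exploited by integral quadratic constraints [11] and by matrix inequalities [12], but these give only sufficient conditions. To our knowledge, the exact threshold has not been found for any bound $\dot\tau\le\mu$ with $0<\mu<1$.

In this letter we find that threshold for a constant slope, together with the worst modulation (Theorem 2). For a variable slope we obtain a rate-dependent condition that strictly improves (1.2) (Theorem 1).

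The proofs use several classical ideas: Myshkis's comparison with an extremal solution [6], Wright's successive refinement of bounds [13], the $(\Delta,\Delta_\tau)$ plane of Kaplan and Yorke [14], and the adjoint bilinear form [15]. The new ingredients are a comparison region that encodes the rate, and a time reversal that turns an upper bound on $\dot\tau$ into a lower bound.

## 2. Prototype delay model

The model of [4] is Uçar's equation [16] with modulated delay,
$$\dot x=g(x_\tau),\qquad g(x)=\delta x-\epsilon x^3,\qquad \tau(t)=\tau_0+a\sin\omega t .\tag{2.1}$$
Write $\phi(t)=t-\tau(t)$. We use three classes of delays, all with $0\le\tau\le h$:

- $\mathcal D_\infty$ contains all measurable delays.
- $\mathcal D_p$, $1\le p<\infty$, contains the locally absolutely continuous delays with $1-p\le\dot\tau\le1$, that is, $0\le\dot\phi\le p$.
- $\mathcal D^\mu$, $0\le\mu<1$, contains the locally absolutely continuous delays with $\dot\tau\le\mu$. This is the type of hypothesis used in [4].

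If $0\le a\le\tau_0$ and $0\le a\omega\le1$, the delay in (2.1) lies in $\mathcal D_{1+a\omega}$ with $h=\tau_0+a$.

## 3. Coupled system and stability condition

Let the response be $\dot y=g(y_\tau)+k(x-y)$ with $k\ge0$. Then $\Delta=x-y$ satisfies (1.1) exactly, with $s=\int_0^1g'(y_\tau+r\Delta_\tau)\,dr$. From here on $g$ is arbitrary, and we assume only that $s$ is measurable and $-A\le s\le B$.

We call (1.1) *uniformly stable* on a class if
$$|\Delta(t)|\le Ce^{-\gamma t}\max_{[-h,0]}|\Delta|,\qquad t\ge0,$$
with the same $C,\gamma>0$ for all admissible $s$ and $\tau$.

The choice $s\equiv B$ shows that $k>B$ is necessary. The case $k\ge A$ is covered in Section 4.1. So let $B<k<A$, measure time in units of $1/A$, and put
$$\kappa=k/A\in[0,1),\qquad \beta=B/A\in[-1,\kappa).$$
This replaces $h$ by $Ah$ and leaves $\dot\tau$ unchanged. The error equation becomes
$$\dot\Delta=-\kappa\Delta+s(t)\Delta_\tau,\qquad -1\le s\le\beta .\tag{3.1}$$

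### 3.1 Constant delay time

Let $\Omega=\sqrt{1-\kappa^2}$. For $s\equiv-1$ and $\tau\equiv H_E=\arccos(-\kappa)/\Omega$, equation (3.1) has the solution $\cos\Omega t$. In the plane $(\xi,\eta)=(\Delta,\Delta_\tau)$ it runs around the ellipse
$$E=\{\xi^2+2\kappa\xi\eta+\eta^2\le\Omega^2\}.$$
The right boundary of $E$ and the upward speed at level $\xi$ are
$$\rho_E(\eta)=-\kappa\eta+\Omega\sqrt{1-\eta^2},\qquad u_E(\xi)=\Omega\sqrt{1-\xi^2}.$$
Differentiation gives $\rho_E'=(-\eta-\kappa\rho_E)/u_E(\eta)$ and $\rho_E(-\kappa)=1$. We now generalize this relation between boundary and speed.

### 3.2 Variable delay time

**The comparison region.** Fix $p\in[1,\infty]$. On $[-1,1]$ put
$$f(\eta)=\max\{-\eta,\ \beta\eta,\ \beta\}.$$
This function is nonincreasing, and $s\eta\le f(\eta)$ for every admissible $s$. It equals $-\eta$ for $\eta\le-\kappa$, and it is less than $\kappa$ for $\eta>-\kappa$.

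Let $u\ge u_E$ be bounded and measurable, so that $1/u$ is integrable. Define $\rho$ on $[-1,1]$ by the linear equation
$$\rho'(\eta)=\frac{c(\eta)}{u(\eta)}\,\bigl[f(\eta)-\kappa\rho(\eta)\bigr],\qquad\rho(-\kappa)=1,\tag{3.2}$$
where $c=1$ for $\eta<-\kappa$ and $c=1/p$ for $\eta>-\kappa$.

The function $d=f-\kappa\rho$ satisfies $d'+\kappa(c/u)d=f'$ and $d(-\kappa)=0$. Hence $d>0$ to the left of $-\kappa$ and $d<0$ to the right. So $\rho$ increases strictly on $[-1,-\kappa]$. On $[-\kappa,1]$ it decreases strictly if $p<\infty$ and equals $1$ if $p=\infty$.

Take two sets of data with $u_1\le u_2$, $p_1\le p_2$ and $\beta_1\le\beta_2$, and put $v_i=c_i/u_i$. Then
$$(\rho_2-\rho_1)'+\kappa v_2(\rho_2-\rho_1)=v_2(f_2-f_1)+(v_2-v_1)d_1 .\tag{3.3}$$
The right side is $\le0$ for $\eta<-\kappa$ and $\ge0$ for $\eta>-\kappa$. Thus $\rho_2\ge\rho_1$. In particular $\rho\ge\rho_E$ always.

Define
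$$K=\{(\xi,\eta):|\eta|\le1,\ -\rho(-\eta)\le\xi\le\rho(\eta)\},\qquad m(\xi)=\min\{\eta:(\xi,\eta)\in K\}.$$
Then $K=-K$ and $E\subset K\subset[-1,1]^2$. The function $m$ is continuous on $[-1,1]$ and is given by
$$\begin{aligned}
m(\rho(\eta))&=\eta &&(-1\le\eta\le-\kappa),\\
m(\xi)&=-1&&(-\rho(1)\le\xi\le\rho(-1)),\\
m(-\rho(\eta))&=-\eta&&(-\kappa\le\eta\le1,\ p<\infty).
\end{aligned}\tag{3.4}$$
An upper bound for the upward speed in $K$ at level $\xi$ is
$$(\mathcal Tu)(\xi)=f(m(\xi))-\kappa\xi .$$
By (3.3), $\mathcal T$ preserves order. Since $E\subset K\subset[-1,1]^2$, we have $u_E\le\mathcal Tu\le1-\kappa\xi$.

The iterates $u^{(0)}=1-\kappa\xi$, $u^{(n+1)}=\mathcal Tu^{(n)}$ therefore decrease to a limit $u\ge u_E$. By dominated convergence the corresponding functions $\rho$ converge uniformly, and by (3.4) the functions $m$ converge pointwise. Hence $u=\mathcal Tu$, and $u$ is continuous. From now on $u,\rho,K,m$ refer to this fixed point. We define
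$$S(\xi)=\int_{-\kappa}^{\xi}\frac{dr}{u(r)},\qquad H=H(\kappa,\beta,p)=S(1).\tag{3.5}$$

For $\eta\le-\kappa$, (3.4) gives $u(\rho(\eta))=d(\eta)$. By (3.2), $S\circ\rho$ and $S$ then have the same derivative there, so
$$S(\rho(\eta))=S(\eta)+H\qquad(-1\le\eta\le-\kappa).\tag{3.6}$$

**Contraction.** Let $h<H$ and $\tau\in\mathcal D_p$. Put $\eta_0=S^{-1}((H-h)/2)>-\kappa$. Choose $M\in(0,1)$ so close to $1$ that
$$S(M)\ge(H+h)/2,\qquad \gamma_0:=\kappa M-f(\eta_0)>0 .$$
Put $W=2h+H+1/\gamma_0$. Suppose that $z(t)=(\Delta,\Delta_\tau)$ lies in $K$ throughout $J=[t_1-W,t_1]$. We show that $z(t_1)\in\theta K$, where $\theta<1$ depends only on $\kappa,\beta,p,h$.

*Step 1.* On $J$ we have $\dot\Delta\le f(\Delta_\tau)-\kappa\Delta\le u(\Delta)$. Divide by $u(\Delta)+\nu$, integrate, and let $\nu\downarrow0$. This gives
$$S(\Delta(t'))-S(\Delta(t))\le t'-t\qquad(t\le t'\text{ in }J).\tag{3.7}$$
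In particular,
$$S(\Delta)\le S(\Delta_\tau)+h\quad\text{on }[t_1-W+h,\,t_1].\tag{3.8}$$

*Step 2.* On the latter interval, $\Delta>M$ forces $\Delta_\tau>\eta_0$ by (3.8), and hence $\dot\Delta\le-\gamma_0$. So $\Delta$ is at most $M$ after a time $1/\gamma_0$, and it stays so. The same applies to $-\Delta$. Thus $|\Delta|\le M$ on $[t_1-H-h,t_1]$.

*Step 3.* Suppose $\Delta_\tau(t_1)\le-\kappa$. By (3.6) and (3.8),
$$S(\Delta(t_1))\le S\bigl(\rho(\Delta_\tau(t_1))\bigr)-(H-h).$$
Since $S$ is uniformly continuous, $\Delta(t_1)\le\rho(\Delta_\tau(t_1))-\nu_1$ for a fixed $\nu_1>0$.

*Step 4.* Suppose $\Delta_\tau(t_1)>-\kappa$ and $p<\infty$. Put $t_2=t_1-S(\Delta_\tau(t_1))/p\ge t_1-H$. For $t\in[t_2,t_1]$ we have $0\le\phi(t_1)-\phi(t)\le p(t_1-t)$. Applying (3.7) between $\phi(t)$ and $\phi(t_1)$ gives
$$\Delta_\tau(t)\ge\eta(t):=S^{-1}\bigl(p(t-t_2)\bigr).$$
Hence $\dot\Delta\le-\kappa\Delta+f(\eta(t))$. By (3.2), the function $\rho(\eta(t))$ satisfies this relation with equality, and it starts from $1$ at $t_2$. Since $\Delta(t_2)\le M$,
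$$\Delta(t_1)\le\rho(\Delta_\tau(t_1))-(1-M)e^{-\kappa H}.$$
For $p=\infty$ this inequality follows directly from Step 2.

Steps 3 and 4 also apply to $-\Delta$, and $|\Delta_\tau(t_1)|\le M$. So $z(t_1)$ lies in a fixed compact subset of the interior of $K$. Such a set is contained in $\theta K$ for some $\theta<1$, as claimed.

To deduce decay, put
$$N(z)=\inf\{\lambda>0:z\in\lambda'K\text{ for all }\lambda'\ge\lambda\}.$$
This is comparable to $|z|$, because $E\subset K\subset[-1,1]^2$. Apply the claim to $\Delta/\lambda$ for every $\lambda>\sup_{[t-W,t]}N(z)$. We get
$$N(z(t))\le\theta\sup_{[t-W,t]}N(z),\qquad t\ge W .$$
The suprema over consecutive intervals of length $W$ therefore shrink by the factor $\theta$. On $[0,W]$ we have the elementary bound $|\Delta(t)|\le e^{2t}\max_{[-h,0]}|\Delta|$. Uniform stability follows.

**The extremal solution.** Let $\beta=-1$ and $p<\infty$. For $\eta\ge-\kappa$, (3.4) gives $u(-\rho(\eta))=-d(\eta)$. As in (3.6), it follows that
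$$S(-\rho(\eta))=S(-1)+S(\eta)/p\qquad(-\kappa\le\eta\le1).\tag{3.9}$$
Put $\ell=-S(-1)$ and $T=H+\ell$. Define $U(t)=S^{-1}(t-\ell)$ on $[0,T]$, and extend it by $U(t+T)=-U(t)$.

On $[0,T]$ the function $U$ rises from $-1$ to $1$, with $U(\ell)=-\kappa$ and $\dot U=-\kappa U-m(U)$. Equations (3.9) and (3.6) give
$$U(t)=-\rho(U(\ell+pt))\ \text{ on }[0,H/p],\qquad U(t)=\rho(U(t-H))\ \text{ on }[H,T].$$
By (3.4), then, $m(U(t))=U(\phi_*(t))$, where
$$\phi_*(t)=\begin{cases}pt-H,&0\le t\le H/p,\\ 0,&H/p\le t\le H,\\ t-H,&H\le t\le T.\end{cases}\tag{3.10}$$
Extend this by $\phi_*(t+T)=\phi_*(t)+T$. The delay $t-\phi_*(t)$ belongs to $\mathcal D_p$ and has maximum $H$. With this delay and $s\equiv-1$, $U$ is a nonzero periodic solution of (3.1).

For $p=\infty$ the same construction works without the first interval. It then works for every $\beta$, because $m\le-\kappa$ and so $f(m)=-m$.

**Dependence on the rate.** Let $p_1<p_2$. By (3.3) and induction, the fixed points satisfy $u_1\le u_2$. Hence $H_1\ge H_2$, and (3.3) also gives $\rho_1(1)<\rho_2(1)$. The last inequality shows that $u_1<u_2$ at $\xi=-\rho_2(1)$.

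Suppose $H_1=H_2$. Then $u_1=u_2$ on $[-\kappa,1]$. By (3.4), $\rho_1=\rho_2$ on $[-1,-\kappa]$. By (3.6), $S_1=S_2$ everywhere, so $u_1=u_2$ everywhere, a contradiction.

Returning to the original units, we have proved the following.

> **Theorem 1.** Let $0\le k<A$, $-A\le B<k$ and $1\le p\le\infty$. Equation (1.1) is uniformly stable for $-A\le s(t)\le B$ and $\tau\in\mathcal D_p$ if
> $$Ah<H(k/A,\,B/A,\,p).$$
> The threshold $H$ decreases strictly with $p$. If $B=-A$ or $p=\infty$, the condition is also necessary: when it fails, an admissible delay produces a nonzero periodic error.

The threshold can be computed with two-sided bounds. The numbers $\int_{-\kappa}^1d\xi/u^{(n)}$ increase to $H$, so each of them is a valid sufficient bound. Iterating $\mathcal T$ from $u_E$ gives decreasing upper bounds, and these iterates also converge to a fixed point.

The proofs of sufficiency and necessity apply to any fixed point. So for $\beta=-1$ all fixed points give the same $H$, and the two sequences of bounds have the same limit. In particular $H(\kappa,-1,1)=H_E$.

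### 3.3 Delay time with a bounded growth rate

Now let $s\equiv-1$ and $\tau\in\mathcal D^\mu$, so that the delay may fall arbitrarily fast. Put $q=1-\mu$ and $p=1/q$. Extend $\tau$ to $t<0$ by a constant. Then $\chi=\phi^{-1}$ satisfies $t\le\chi(t)\le t+h$ and $0\le\dot\chi\le p$.

Fix $t_1>0$ and solve backwards
$$\dot w(t)=\kappa w(t)+w(\chi(t))\quad(t<t_1),\qquad w=1\text{ on }[t_1,\infty).\tag{3.11}$$
The function $w(-t)$ solves (3.1) with $s\equiv-1$ and delayed argument $-\chi(-t)$. The corresponding delay lies in $\mathcal D_p$. If $h<H=H(\kappa,-1,p)$, Theorem 1 therefore bounds both $|w(t)|$ and $|\dot w(t)|$ by $Ce^{-\gamma(t_1-t)}$.

The derivative $\psi=\dot w$ vanishes for $t>t_1$. For $t<t_1$ it is locally Lipschitz, and $\dot\psi=\kappa\psi+\dot\chi\,\psi(\chi)$ almost everywhere. Consider
$$Q(t)=\psi(t)\Delta(t)-\int_t^{\chi(t)}\psi(r)\Delta(\phi(r))\,dr .\tag{3.12}$$
Differentiation gives $\dot Q=0$ on $(0,t_1)$. Hence
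$$(1+\kappa)\Delta(t_1)=Q(t_1-)=Q(0).$$
The right side involves only the initial function, and it is at most $C'e^{-\gamma t_1}\max_{[-h,0]}|\Delta|$ in modulus. This proves uniform stability.

Conversely, let $h\ge H$. Take $w(t)=U(-t)$ and $\chi(t)=-\phi_*(-t)$, which satisfy the equation in (3.11) on the whole line. By (3.10), the generalized inverse of $\chi$ is $\phi^\sharp(t)=t-\tau^\sharp(t)$, where $\tau^\sharp$ is the $T$-periodic sawtooth
$$\tau^\sharp(t)=\min\{(1-\mu)H+\mu t,\ H\},\qquad0\le t<T.\tag{3.13}$$
Replace its downward jump at $nT$, $n\ge1$, by a linear descent on $[nT,nT+\nu_n]$. This gives a continuous delay $\tau\in\mathcal D^\mu$.

Let $\Delta$ be the solution for this delay with initial function $1$. Define $Q$ by (3.12), with $\phi^\sharp$ in place of $\phi$. Since $\phi^\sharp(\chi(t))=t$ almost everywhere on $\{\dot\chi\neq0\}$,
$$Q(0)=(1+\kappa)w(0)=-(1+\kappa),\qquad \dot Q=\psi\,[\Delta(\phi^\sharp)-\Delta(\phi)].$$
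The derivative vanishes outside the descents. Also $|\psi|\le2$ and $|\Delta(t)|\le e^{2t}$. Choose the $\nu_n$ so that $\sum4\nu_ne^{2(nT+\nu_n)}<1/2$. Then $|Q|>1/2$ for all $t\ge0$, so $\Delta$ does not tend to zero. We have proved the following.

> **Theorem 2.** Let $0\le k<A$ and $0\le\mu<1$. All solutions of $\dot\Delta=-k\Delta-A\Delta_\tau$ tend to zero for every $\tau\in\mathcal D^\mu$ if and only if
> $$Ah<H\Bigl(\frac kA,\,-1,\,\frac1{1-\mu}\Bigr).$$
> The stability is then uniform.

## 4. Evaluation of the threshold

All values in this section are derived analytically.

### 4.1 Unrestricted rate

Let $p=\infty$ and $\kappa>0$. Then $U=\kappa^{-1}-(1+\kappa^{-1})e^{-\kappa t}$ on $[0,H]$. Since $U(H)=\rho(-1)\ge-\kappa$, we have $\ell\le H$. Use $U(\ell)=-\kappa$, and integrate the third piece of (3.10) up to $U(T)=1$. The result is
$$e^{-\kappa H}=\ell=\frac1\kappa\ln\frac{1+\kappa}{1+\kappa^2}.\tag{4.1}$$
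This is the boundary of (1.2), which thus remains valid for slopes that change sign, provided $B<k$. By Theorem 1, every finite $p$ gives a strictly larger threshold.

Since $H\to\infty$ as $\kappa\to1$, the case $B<k$, $k\ge A>0$ follows for every $h$ by enlarging $A$ to a value just above $k$. The condition $k>\max(A,|B|)/\sqrt{1-\mu}$, which is what [4] yields from the same data, is therefore contained in ours.

### 4.2 Zero coupling

Let $\kappa=0$, $-1\le\beta<0$ and $p<\infty$. Then $u=1$ on $[-\rho(1),\rho(-1)]$, and this interval contains $0$. Equation (3.6) at $\eta=-1$ and equation (3.2) give
$$H=\rho(-1)+\int_{-1}^0\frac{d\xi}{u},\qquad\rho(-1)=1+\int_{-1}^0\frac{\xi\,d\xi}{u}.$$
Hence
$$H=\frac32+\int_{-1}^{-\rho(1)}(1+\xi)\Bigl(\frac1u-1\Bigr)d\xi .$$
Substitute $\xi=-\rho(\eta)$. Then $u(\xi)=\eta$ and $1+\xi=|\beta|I(\eta)/p$, where $I(\eta)=\int_0^\eta r\,dr/u(r)$. We obtain
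$$H=\frac32+\frac{\beta^2}{p^2}\int_0^1\frac{(1-\eta)I(\eta)}{u(\eta)}\,d\eta .$$

The integral decreases as $u$ increases. On $[0,1]$,
$$\sqrt{1-\eta^2}\le u\le u^{(1)}=\min\{1,\sqrt{2(1-\eta)}\}.$$
For the lower function, $I=1-\sqrt{1-\eta^2}$ and the integral equals $(\pi-3)/2$. For the upper function, $I=\eta^2/2$ when $\eta\le1/2$, and $I=\frac{23}{24}-r+\frac{r^3}6$ with $r=\sqrt{2(1-\eta)}$ otherwise. The integral then equals $\frac5{384}+\frac7{144}=\frac{71}{1152}$. Thus
$$\frac32+\frac{71}{1152}\,\frac{\beta^2}{p^2}\ \le\ H\ \le\ \frac32+\frac{\pi-3}2\,\frac{\beta^2}{p^2}.\tag{4.2}$$

In Theorem 2, $\beta^2/p^2=(1-\mu)^2$. The exact replacement for Myshkis's constant therefore lies between $\frac32+0.0616(1-\mu)^2$ and $\frac32+0.0708(1-\mu)^2$.

### 4.3 Long delay

Let $\beta=-1$, $0<\mu<1$, $q=1-\mu=1/p$ and $q<\kappa<1$. Put $b=(1-\kappa)/2$. Let $G=(1-U)/2$ on $[0,T]$ and $G=0$ afterwards. The function $G$ is nonincreasing, with $|\dot G|\le1$, $G(0)=1$ and $G(\ell)=1-b$. By (3.10),
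$$\dot G=-\kappa G+G(\ell+pt)-b\qquad(0\le t\le H).\tag{4.3}$$

As a test function we take the series solution of the pantograph equation [17] $\dot P=\kappa P-qP(qt)$, namely
$$P(t)=\sum_{n\ge0}\Pi_n\frac{(\kappa t)^n}{n!},\qquad\Pi_n=\prod_{j=1}^n\Bigl(1-\frac{q^j}\kappa\Bigr)\downarrow\Pi>0 .$$
It satisfies $\Pi\le e^{-\kappa t}P(t)\le1$. Moreover $e^{-\kappa t}P(t)\to\Pi$ as $t\to\infty$, uniformly for $\kappa$ near $1$. Integrating the derivative of $PG$ gives, for $t\le H$,
$$P(t)G(t)+b\int_0^tP=1+q\int_0^{pt}P(qr)G(\ell+r)\,dr-q\int_0^tP(qr)G(r)\,dr .\tag{4.4}$$

Now $G(\ell+r)\le G(r)$, and $G(\ell+r)=0$ for $r\ge H$. Hence
$$P(t)G(t)\le1+\int_t^HqP(qr)G(r)\,dr .$$
Gronwall's inequality, with $qP(qr)/P(r)=\kappa-\dot P(r)/P(r)$, yields $G(t)\le e^{-\kappa t}/\Pi$ on $[0,H]$. At $t=H$, (4.4) reads
$$b\int_0^HP=1-P(H)G(H)-q\int_0^HP(qr)\,[G(r)-G(r+\ell)]\,dr\ \le\ 1.\tag{4.5}$$

Let $\kappa\to1$. Then $H\to\infty$ by (4.1), while $\ell\le\arccos(\kappa)/\Omega$ stays bounded because $u\ge u_E$.

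We claim that $\ell\to0$. Otherwise, along a subsequence, $\ell\to\ell_*>0$ and $G\to G_*$ locally uniformly. The limit decays at infinity and satisfies $\dot G_*=-G_*+G_*(\ell_*+pt)$. It equals $1$ on a maximal interval $[0,t_*]$ with $t_*\ge\ell_*$. The equation then forces $G_*(\ell_*+pt_*)=1$, a contradiction.

The last integrand in (4.5) is at most $e^{qr}\min\{\ell,e^{-\kappa r}/\Pi\}$, so that integral tends to zero. On $[H,T]$ we have $\dot U\le1-\kappa U(H)$, which gives $G(H)\le\ell b/(1-\ell)$. Also $bP(H)\le b+b\int_0^HP\le2$, so $P(H)G(H)\to0$.

Therefore $b\int_0^HP\to1$, where $\int_0^HP\sim\Pi e^{\kappa H}/\kappa$. In the original units, the threshold of Theorem 2 satisfies
$$1-\frac kA\ \sim\ \frac{2\,e^{-kh}}{\prod_{j\ge1}\bigl[1-(1-\mu)^j\bigr]}\qquad(k/A\to1,\ \mu\text{ fixed}).\tag{4.6}$$
For constant delay, $H_E$ gives $1-k/A\sim\pi^2/(2k^2h^2)$ instead. Any positive rate bound, however small, thus changes the margin from algebraic to exponentially small in the delay.

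### 4.4 Two applications

Suppose the drive (2.1) satisfies $|x|\le R$ for $t\ge-h$, with $0\le a\le\tau_0$ and $0\le a\omega\le1$. Choose $R'>R$ with $A=3\epsilon R'^2-\delta>0$. As long as $|\Delta|\le R'-R$, we have $-A\le s\le\delta$. An initial error below $(R'-R)/C$ therefore stays in this range and decays exponentially, provided $k>\delta$ and either $k\ge A$ or
$$A(\tau_0+a)<H(k/A,\ \delta/A,\ 1+a\omega).$$

The drive $x\equiv0$ has $s\equiv\delta$ in the linearization, so the requirement $k>\delta$ cannot be lowered. In particular, the value $k>0.42$ quoted in [4] for $\delta=\epsilon=1$ does not guarantee synchronization for all bounded drives. At the equilibria $\pm\sqrt{\delta/\epsilon}$ the slope is $-2\delta$, and Theorem 2 decides their linear transverse stability over $\mathcal D^\mu$ exactly.

The second application is the standard test system of the control literature (see, e.g., [18]):
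$$\dot X=\begin{pmatrix}-2&0\\0&-0.9\end{pmatrix}X+\begin{pmatrix}-1&0\\-1&-1\end{pmatrix}X_\tau .$$
Its first component decays exponentially for every bounded delay. The second solves (3.1) with $\kappa=0.9$ and $s\equiv-1$, forced by the first. The exact admissible delay under $\dot\tau\le\mu$ is therefore $H(0.9,-1,1/(1-\mu))$. It equals $6.17\ldots$ at $\mu=0$, decreases strictly, and stays above the value $3.24\ldots$ given by (4.1). No criterion valid on $\mathcal D^\mu$ can exceed it.

## 5. Cryptography using the synchronized system

In [4] the two parties use the integer parts of $1000x$ and $1000y$ as keys. Under our conditions $|\Delta|<10^{-3}$ for
$$t>\gamma^{-1}\ln\Bigl(1000\,C\max_{[-h,0]}|\Delta|\Bigr),$$
and this waiting time is the same for every admissible modulation. Bounded stepwise changes of the delay are covered by the case $p=\infty$.

After that time the two integers differ by at most one. The receiver can remove the discrepancy if the sender also transmits the key modulo $3$. This concerns correct decoding only, and we make no claim about security.

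## 6. Conclusion

We have replaced the condition $k>|s|/\sqrt{1-\dot\tau}$ by the threshold (3.5). For a constant negative slope it is exact under the bound $\dot\tau\le\mu$, and the critical modulation is the sawtooth (3.13). It is also exact for a constant slope on $\mathcal D_p$, and for every slope interval when the rate is unrestricted.

For a variable slope at a finite rate, and for a symmetric bound $|\dot\tau|\le\mu<1$, our condition is strictly better than the sharp rate-independent one, but we have proved only its sufficiency. The exact thresholds in those two cases remain open.
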